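\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\SL}{\widetilde{\mathrm{SL}}(2,\R)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stable surfaces beyond the critical mean curvature\\ in homogeneous three-manifolds}
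\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the group $\SL$ with a generic left invariant metric, and let $H(X)$ be its critical mean curvature, which is half of its Cheeger constant. We prove that for every $H$ in an open interval around $H(X)$, the space $X$ contains:
\begin{enumerate}
\item A complete, stable, properly embedded annulus of constant mean curvature $H$.
\item A complete, stable, embedded plane of constant mean curvature $H$ and bounded second fundamental form, which is not proper.
\end{enumerate}
These surfaces disprove the stability conjectures of Meeks, Mira, P\'erez and Ros, and the Calabi-Yau properness conjecture for homogeneous three-manifolds. They exist for all metrics with three-dimensional isometry group that are close enough to a metric with four-dimensional isometry group.
\end{abstract}

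\section{Introduction.}

In what follows, {\bf $X$ stands for a homogeneous Riemannian three-manifold diffeomorphic to $\R^3$}. An {\em $H$-surface} is a connected, two-sided surface without boundary, immersed in $X$ with constant mean curvature $H\geq 0$. We are concerned with the relation between the next two notions.

\begin{definition}
The {\em critical mean curvature} $H(X)$ is the infimum of $\max_\Sigma |H_\Sigma|$ over all closed orientable surfaces $\Sigma$ immersed in $X$, where $H_\Sigma$ is the mean curvature function of $\Sigma$.
\end{definition}

\begin{definition}
An $H$-surface $\Sigma$ with unit normal $N$ and second fundamental form $A$ is {\em stable} if
\[
\int_\Sigma |\nabla f|^2\geq \int_\Sigma \big(|A|^2+\mathrm{Ric}(N)\big)f^2\qquad \text{for all } f\in C_0^\infty(\Sigma).
\]
It is an {\em entire Killing graph} if there is a Killing field of $X$ each of whose integral curves meets $\Sigma$ exactly once, and transversely.
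\end{definition}

Meeks, Mira, P\'erez and Ros~\cite{mmpr} proved that $2H(X)$ is the Cheeger constant of $X$, and that $X$ is foliated by entire Killing graphs of mean curvature $H(X)$. These graphs are complete and stable. The following statements express the expectation that they are extremal.

\begin{conjecture}\label{conj}
\mbox{}
\begin{enumerate}[(1)]
\item Every complete stable $H$-surface in $X$ satisfies $H\leq H(X)$.
\item Every complete stable $H(X)$-surface in $X$ is an entire Killing graph.
\item If $H\geq H(X)$, then every complete embedded $H$-surface in $X$ with finite topology, or with positive injectivity radius, is proper.
\end{enumerate}
\end{conjecture}

Items (1) and (2) belong to the list of conjectures of Meeks, Mira, P\'erez and Ros recorded in~\cite{mp} and in Section~15 of~\cite{mpt}, where item~(2) is Conjecture~15.27. Item~(3) is the embedded Calabi-Yau problem in this setting, see Coskunuzer, Meeks and Tinaglia~\cite{cmt1,cmt2}. We will show that all three are false.

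By Milnor~\cite{mil}, every left invariant metric on $\SL$ admits an orthonormal basis of the Lie algebra in which
\begin{equation}\label{milnor}
[u,v]=\Lambda(u\times v),\qquad \Lambda=\mathrm{diag}(a^{-2},b^{-2},-c^{-2}),
\end{equation}
for some $(a,b,c)\in\cM:=(0,\infty)^3$. We call this space $X(a,b,c)$. Its isometry group has dimension four if $a=b$, in which case it is an $\mathbb{E}(\kappa,\tau)$-space, and dimension three otherwise~\cite{mp}.

\begin{theorem}\label{main}
There is a closed set $\cZ\subset\cM$ of measure zero, which coincides with the plane $\{a=b\}$ in a neighborhood of this plane, with the following property. Let $X=X(a,b,c)$ with $(a,b,c)\notin\cZ$, and let $K\subset X$ be compact. Then there exists $\ve>0$ such that whenever $|H-H(X)|<\ve$:
\begin{enumerate}[(1)]
\item $X$ contains a complete, stable, properly embedded $H$-annulus, which bounds a mean convex solid cylinder containing $K$.
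\item $X$ contains a complete, stable, embedded $H$-plane with bounded second fundamental form, which is not proper.
\end{enumerate}
In particular, each of the three items of Conjecture~\ref{conj} fails in $X$.
\end{theorem}

Our starting point is the main construction in~\cite{mmpr}: a foliation of $\SL$ by surfaces of mean curvature $H(X)$, invariant under a two-dimensional subgroup and under the center, whose unit normal field serves as a calibration. We apply this calibration to surfaces invariant under a hyperbolic 1-parameter subgroup. In Section~\ref{sec2} we describe such surfaces as curves on the universal cover of a hyperboloid of one sheet. In Section~\ref{sec3} the calibration singles out a 1-parameter family of curves of critical curvature, the {\em separatrices}, which divide the curves that escape to infinity from those that turn back. When $a=b$, all separatrices meet the waist of the hyperboloid orthogonally. Section~\ref{sec4} shows that for every metric they do so on average, and Section~\ref{sec5} shows that generically some of them do not. Hence some separatrices lean forwards and others lean backwards. In Section~\ref{sec6} these two kinds provide the outer and inner barriers between which we find the surfaces of Theorem~\ref{main}.

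Conjecture~\ref{conj} was supported by a number of results. Items (1) and (2) are classical in $\R^3$ and $\HH^3$, see~\cite{fcs,sil}. Nelli and Rosenberg~\cite{nr} excluded complete stable $H$-surfaces with $H>1/\sqrt3$ in $\HH^2\times\R$, and Rosenberg~\cite{ro} gave a general bound in terms of the scalar curvature. Manzano, P\'erez and Rodr\'\i guez~\cite{mpr} proved item~(1) for parabolic surfaces in $\mathbb{E}(\kappa,\tau)$. Manzano~\cite{man} recently classified the complete stable surfaces of quadratic area growth with $H\geq H(X)$ in these spaces. Our annuli have linear area growth, so these last two results do not survive an arbitrarily small homogeneous perturbation of the metric. Item~(3) holds in $\R^3$ by work of Colding and Minicozzi~\cite{cm}, Meeks and Rosenberg~\cite{mr}, and Meeks and Tinaglia~\cite{mt}. The non-proper $H$-planes of~\cite{cmt1,cmt2} in $\HH^3$ and $\HH^2\times\R$ all have $H<H(X)$. In hyperbolic spaces of higher dimension, Wang~\cite{w1,w2} has found stable hypersurfaces, other than horospheres, at and above the critical mean curvature.

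We borrow several classical ideas. The reduction to curves follows Hsiang and Lawson~\cite{hl}. The separatrices form the stable manifold of a degenerate periodic orbit at infinity, as in McGehee~\cite{mcg}, and we detect their splitting with a Melnikov integral~\cite{mel}. Turning such a splitting into locally minimizing solutions is a theme of Aubry-Mather theory~\cite{ban}, and we use smallest minimizers as Caffarelli and de la Llave~\cite{cl} do. The idea of producing a non-proper plane that spirals between two annuli comes from~\cite{cmt1,cmt2}.

We do not know whether $\cZ=\{a=b\}$, and our argument does not decide Conjecture~\ref{conj} in the spaces $\mathbb{E}(\kappa,\tau)$ themselves.

\section{Background material.}\label{sec2}

\subsection{Invariant surfaces and curves on quadrics.}

From now on $X=X(a,b,c)$. We write tangent vectors to $X$ as elements of Euclidean $\R^3$, using the left invariant frame in \eqref{milnor}.

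Let $\Gamma=\exp(\R k_0)$ be a hyperbolic or parabolic 1-parameter subgroup. Its left action is generated by the Killing field $k(g)=\mathrm{Ad}_{g^{-1}}k_0$, which satisfies $dk(v)=[k,v]$. Thus the map $x=\Lambda^{-1}k\colon X\to\R^3$ is $\Gamma$-invariant and
\begin{equation}\label{dx}
dx(v)=k\times v .
\end{equation}
The image of $k$ is an adjoint orbit, and $\ip{\Lambda x}{x}$ is constant by \eqref{dx}. After multiplying $k_0$ by a non-zero number, the image of $x$ is the hyperboloid $\{\ip{\Lambda x}{x}=1\}$ if $\Gamma$ is hyperbolic, and the half-cone $\{\ip{\Lambda x}{x}=0,\ x_3>0\}$ if $\Gamma$ is parabolic. The simply connected surface $\Gamma\backslash X$ is the universal cover of this quadric, and $X\to\Gamma\backslash X$ is a trivial $\R$-bundle. We give $\Gamma\backslash X$ the metric $|dx|^2$.

Define
\[
P(\al)=(a\cos\al,\,b\sin\al,\,0),\qquad D(\al)=(a\sin\al,\,-b\cos\al,\,c).
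\]
Then $D'=P$, $\ip{D}{P'}=-|P'|^2$, and $P',P,D$ is a basis of $\R^3$. We obtain global coordinates $(\al,p)$ on $\Gamma\backslash X$ by setting
\[
x=P(\al)+pD(\al),\ \ p\in\R,\qquad\text{or}\qquad x=pD(\al),\ \ p>0,
\]
on the hyperboloid and on the cone respectively. The curves $\{\al=\text{constant}\}$ are straight lines, hence geodesics, and we call them {\em rulings}. In both cases
\begin{equation}\label{cross}
\partial_\al x\times\partial_p x=abc\,\Lambda x .
\end{equation}

For $\mu\in\R$ and a region $E\subset\Gamma\backslash X$, consider the functional
\[
J_\mu(E)=\mathrm{Length}(\partial E)-\mu\int_E d\al\,dp .
\]
The {\em weighted curvature} of $\partial E$ is $abc\,|\Lambda x|$ times its geodesic curvature with respect to the inner normal. By \eqref{cross}, $E$ is critical for $J_\mu$ exactly when this quantity equals $\mu$. A curve with a chosen side and weighted curvature $\mu$ is a {\em $\mu$-curve}. It is {\em stable} if the second variation of $J_\mu$ is non-negative for compactly supported variations. Parameterized by arc length, $\mu$-curves solve an analytic second order ODE.

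\begin{lemma}\label{reduction}
Let $\gamma\subset\Gamma\backslash X$ be a curve and $\Sigma_\gamma\subset X$ its preimage. Then $\Sigma_\gamma$ has constant mean curvature $H$ if and only if $\gamma$ is a $\mu$-curve with $\mu=2abc\,H$. If $\gamma$ is stable, then so is $\Sigma_\gamma$.
\end{lemma}

\begin{proof}
Pass to the quotient of $X$ by the cyclic group generated by $\exp k_0$. There, the area of $\Sigma_\gamma$ is the integral of $|k\times v|$, where $v$ is the velocity of any lift of $\gamma$. By \eqref{dx} this is the length of $\gamma$. Since $dx(v)\times dx(w)=\det(k,v,w)\,k$, equation \eqref{cross} shows that the volume over a region $E$ is $abc\int_E d\al\,dp$. So $J_\mu$ is the restriction of $\mathrm{Area}-2H\,\mathrm{Volume}$ to invariant regions. As the mean curvature of $\Sigma_\gamma$ is an invariant function, the first claim follows.

The Jacobi operator $L$ of $\Sigma_\gamma$ acts on invariant functions as a Sturm-Liouville operator on $\gamma$. If $\gamma$ is stable, then $-L\geq 0$ on these functions, so there is a positive invariant function $f$ with $Lf\leq0$. This implies that $\Sigma_\gamma$ is stable~\cite{fcs}.
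\end{proof}

For a graph $p=p(\al)$, primes denote derivatives in $\al$, and we write
\[
\tau=\frac{x'}{|x'|},\qquad \eta=\ip{\tau}{D}.
\]
At each point, $p'\mapsto\eta$ is an increasing diffeomorphism from $\R$ onto $(-|D|,|D|)$. The graph is a $\mu$-curve with respect to the region below it exactly when it solves the Euler-Lagrange equation of $|x'|-\mu p$, which is
\begin{equation}\label{EL}
\eta'=\ip{\tau}{P}-\mu,\qquad\text{or equivalently}\qquad \ip{\tau'}{D}=-\mu .
\end{equation}

\subsection{The critical mean curvature.}

We need the following part of Proposition~5.6 in~\cite{mmpr}.

\begin{proposition}[Meeks, Mira, P\'erez, Ros]\label{source}
For every left invariant metric on $\SL$ there are a parabolic subgroup $\Gamma^P$, a hyperbolic subgroup $\Gamma^H$ that normalizes it, and a properly embedded surface of constant mean curvature $H(X)$ which is invariant under $\Gamma^P$ and under the center, and which meets each orbit of $\Gamma^H$ once and transversely.
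\end{proposition}

\begin{lemma}\label{periodic}
There is exactly one value $\mu=\mu_*$ for which \eqref{EL} has a positive $2\pi$-periodic solution on the cone, namely $\mu_*=2abc\,H(X)>0$. The solution $p_*$ is unique if we require $p_*(0)=1$, and $\mu_*,p_*$ depend real analytically on $(a,b,c)$. Its unit tangent $\tau_*$ satisfies
\begin{equation}\label{odd}
\int_0^{2\pi}\ip{\tau_*}{P'}\,d\al=0 .
\end{equation}
\end{lemma}

\begin{proof}
On $\Gamma^P\backslash X$, the group $\Gamma^H$ acts by dilations of $p$, and a generator of the center acts by $\al\mapsto\al+2\pi$. So Proposition~\ref{source} yields a positive periodic solution with $\mu=\pm2abc\,H(X)$.

Let $p_1,p_2$ be positive periodic solutions with parameters $\mu_1,\mu_2$, and let $x_1,x_2$ be the corresponding curves. Integration by parts in \eqref{EL} gives
\[
\mu_i\int_0^{2\pi}p_j=\int_0^{2\pi}\ip{\tau_i}{x_j'}\leq\int_0^{2\pi}|x_j'|,
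\]
with equality if $i=j$. Hence $\mu_1=\mu_2>0$ and $\tau_1=\tau_2$, so that $p_1'/p_1=p_2'/p_2$. This proves uniqueness and fixes the sign. Reflection of the first coordinate of $\R^3$ takes $D(\al),P'(\al)$ to $D(-\al),P'(-\al)$. By uniqueness $p_*$ is even, and then $\ip{\tau_*}{P'}$ is odd, which gives \eqref{odd}.

On the cone, \eqref{EL} is equivalent to $\eta'=h(\al,\eta)-\mu$, $p'/p=-h_\eta(\al,\eta)$, where
\[
h=|D|^{-2}\Big(\eta\ip{D}{P}+|D\times P|\sqrt{|D|^2-\eta^2}\Big),\qquad h_{\eta\eta}<0 .
\]
Let $\Theta(\eta,\mu)$ be the time $2\pi$ map of the first equation. Periodic solutions correspond to $\Theta=\eta$, $\Theta_\eta=1$. At such a point the Jacobian of this system in $(\eta,\mu)$ is $-\Theta_\mu\Theta_{\eta\eta}$, and both $\Theta_\mu$ and $\Theta_{\eta\eta}$ are negative. The Implicit Function Theorem and uniqueness give the analytic dependence.
\end{proof}

We write $x_*=p_*D$, $\ell=|x_*'|$ and $\eta_*=\ip{\tau_*}{D}$. By \eqref{dx}, $\tau_*$ is the unit normal of the surface in Proposition~\ref{source}, expressed in the left invariant frame. It will be our calibration.

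\section{Invariant surfaces of critical mean curvature.}\label{sec3}

For the rest of the paper {\bf $\Gamma$ is hyperbolic and $S=\Gamma\backslash X$}. A {\em solution} is a solution of \eqref{EL} on $S$, defined on its maximal interval. Thus $x'=P'+pP+p'D$.

\begin{lemma}\label{ends}
Let $\mu>0$ and let $\al_1$ be a finite end point of the interval of a solution. Then $p$ has a finite limit at $\al_1$. Moreover, $\tau\to D/|D|$ at a left end point and $\tau\to -D/|D|$ at a right end point. On the $\mu$-curve that continues the graph, the arc length derivative $\dot\al$ has a simple zero there.
\end{lemma}

\begin{proof}
Put $z=\eta/|D|$. The component of $x'$ orthogonal to $D$ has length $|x'|\sqrt{1-z^2}$ and does not involve $p'$. Hence
\begin{equation}\label{growth}
c|p'|\leq|x'|\leq C\,\frac{1+|p|}{\sqrt{1-z^2}} .
\end{equation}
Since $\eta'$ is bounded, $z$ has a limit at $\al_1$. This limit is $\pm1$, as otherwise the solution would extend. So $\tau\to\pm D/|D|$, and then \eqref{EL} gives $z'\to-\mu/|D|<0$. This determines the signs, and shows that $(1-z^2)^{-1/2}$ is integrable near $\al_1$. By \eqref{growth}, $p$ has a finite limit and the graph has finite length near $\al_1$. The zero of $\dot\al$ is simple because rulings are geodesics and $\mu\neq0$.
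\end{proof}

If $p_1,p_2$ are solutions with parameters $\mu_1,\mu_2$, then $(p_1-p_2)(\eta_1-\eta_2)=\ip{\tau_1-\tau_2}{x_1-x_2}$. So by \eqref{EL},
\begin{equation}\label{mono}
\big[(p_1-p_2)(\eta_1-\eta_2)\big]'=\tfrac12\big(|x_1'|+|x_2'|\big)|\tau_1-\tau_2|^2-(\mu_1-\mu_2)(p_1-p_2).
\end{equation}
Note that the {\em waist} $\{p=0\}$ is a solution with $\mu=0$.

Until Section~\ref{sec6} we take $\mu=\mu_*$. Given a solution, define
\[
R=p/p_*,\qquad \xi=\ip{\tau-\tau_*}{x_*}=p_*(\eta-\eta_*).
\]
Since $\ip{\tau'-\tau_*'}{D}=0$, we obtain the calibration identity
\begin{equation}\label{calib}
\xi'=\ip{\tau-\tau_*}{\ell\tau_*}=-\tfrac{\ell}{2}\,|\tau-\tau_*|^2 .
\end{equation}

\begin{lemma}\label{global}
Suppose that a solution is defined on $[\al_0,\infty)$. Then $0<\xi\leq C/(\al-\al_0)$, where $C$ depends only on $X$, and $p\to+\infty$ as $\al\to\infty$. Furthermore, $p'>0$ at every zero of $p$, so there is at most one zero.
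\end{lemma}

\begin{proof}
The coordinates $(n_0,n_1,n_2)$ of $\tau$ in the basis $P',P,D$ satisfy
\begin{equation}\label{coords}
n_0>0,\qquad n_1=p\,n_0,
\end{equation}
while those of $\tau_*$ satisfy $n_0=0<n_1$. Hence $|\tau-\tau_*|$ has a positive lower bound on any set where $p$ is bounded from above. By \eqref{calib}, $\xi$ is strictly decreasing and $\xi'\leq-\xi^2/C$. A negative value would force $\xi$ to blow up in finite time. So $\xi>0$, and the upper bound follows by integration.

In particular $\eta-\eta_*\to0$. As $|\eta_*|<|D|$, \eqref{growth} gives $|p'|\leq C(1+|p|)$ for large $\al$. If $p$ did not tend to $+\infty$, it would be uniformly bounded from above on infinitely many disjoint unit intervals. Then \eqref{calib} would give $\xi\to-\infty$, which is false.

Finally, suppose that $p=0$ and $p'\leq0$ at some point. Then $p<0$ immediately afterwards (if $p'=0$, then $p''<0$ because $\mu_*>0$). Apply \eqref{mono} to $p$ and the waist, and integrate up to the next zero of $p$. We get $0\geq-\mu_*\int p>0$, a contradiction.
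\end{proof}

\begin{definition}
A {\em separatrix} is a solution with $\mu=\mu_*$ which is defined for all large $\al$ and satisfies $p=O(\al)$ as $\al\to\infty$.
\end{definition}

To study separatrices we use the variables
\[
u=1/R,\qquad w=R\,\xi .
\]
Below, $f_1,f_2,\ldots$ denote functions of $(\al,w,u)$ and $(a,b,c)$ which are $2\pi$-periodic in $\al$ and real analytic in a neighborhood of $\{u=0\}$.

We have $x'=R\ell\tau_*+V$ with $V=P'+R'x_*$. So $\tau$ is the unit vector in the direction of $\ell\tau_*+uV$. It follows that $(\tau-\tau_*)/u$ is analytic in $(\al,R',u)$ near $u=0$, where it equals $V^\perp/\ell$. Here $\perp$ denotes the component orthogonal to $\tau_*$. At $u=0$ we get $w=\ip{V^\perp}{x_*^\perp}/\ell$, which is an increasing affine function of $R'$. Thus for bounded $w$ and small $u>0$ we can solve analytically for $R'$, and there is no other solution because $\eta$ is increasing in $p'$. Define the periodic functions
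\[
A_2=\frac{\ell}{2|x_*^\perp|^2}>0,\qquad
A_1=\frac{\ip{P'}{x_*^\perp}}{|x_*^\perp|^2},\qquad
A_0=\frac{\mathrm{dist}\big(P',\mathrm{Span}(P,D)\big)^2}{2\ell}>0,
\]
and let $Q(\al,w)=A_2w^2-A_1w-A_0$. Then \eqref{calib} becomes
\begin{equation}\label{xiprime}
\xi'=-u^2\big(A_2w^2+A_0+O(u)\big),
\end{equation}
and for bounded $w$ and small $u>0$, equation \eqref{EL} is equivalent to
\begin{equation}\label{system}
R'=Q_w+uf_1,\qquad w'=uQ+u^2f_2 .
\end{equation}

Let $\ov Q(w)$ be the mean of $Q$ over a period. This quadratic polynomial has one negative root and one positive root $w_*$, and $\kappa:=\ov Q_w(w_*)>0$. The function $\ov Q\,Q_w-\ov Q_wQ$ has zero mean in $\al$, so its primitive $\chi(\al,w)$ with $\chi(0,w)=0$ is periodic. From \eqref{system} we find
\begin{equation}\label{energy}
\big(u\ov Q(w)+u^2\chi\big)'=u^3f_3 .
\end{equation}

\begin{lemma}\label{order}
\mbox{}
\begin{enumerate}[(1)]
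\item Along a separatrix, $w\to w_*$ and $R/\al\to\kappa$.
\item Two distinct separatrices satisfy $(p_1-p_2)(\eta_1-\eta_2)<0$ wherever both are defined. In particular, their graphs are disjoint.
\item A solution that crosses a separatrix with smaller slope has a finite right end point.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{global}, $u\to0$ and $w$ is positive and bounded for large $\al$. So \eqref{energy} can be integrated to give
\begin{equation}\label{integral}
\ov Q(w)=-u\chi-R\int_\al^\infty u^3f_3 .
\end{equation}
By \eqref{xiprime}, $R\int_\al^\infty u^2\leq CR\,\xi=Cw$. Hence the right-hand side of \eqref{integral} tends to zero, and $w\to w_*$. Then $R'=Q_w(\al,w_*)+o(1)$, which proves (1).

By (1), $(p_1-p_2)(\eta_1-\eta_2)=(R_1-R_2)(\xi_1-\xi_2)=o(\al)\,O(1/\al)\to0$. By \eqref{mono} this product is non-decreasing, hence non-positive. If it vanishes somewhere, then $\tau_1=\tau_2$ from there on, and $p_1=p_2$ by \eqref{coords}. This proves (2).

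In (3), the same product is positive just after the crossing, and it remains so by \eqref{mono}. Thus the solution stays below the separatrix. If it were defined for all large $\al$, it would be a separatrix by Lemma~\ref{global}, contrary to (2).
\end{proof}

\begin{lemma}\label{exist}
Each $\lambda_0\in\cM$ has a neighborhood $\cU$ and a number $r_0$ with the following property. For $\lambda=(a,b,c)\in\cU$ and $r\geq r_0$, there is a unique separatrix with $R(0)=r$. It depends real analytically on $(r,\lambda)$, and $R(2\pi)=r+2\pi\kappa+O(1/r)$ uniformly in $\cU$. For fixed $r$, we have $\partial_\lambda R=O(\al)$ and $\partial_\lambda w=O(1)$ as $\al\to\infty$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{order}. Fix a large real number $r_1$ and put $\rho(\al)=r_1+\kappa(\lambda_0)\al$. Consider the Banach space of pairs $(R,w)$ of continuous complex functions on $[0,\infty)$ with finite norm $\max\{\sup|R|/\rho,\ \sup|w|\}$. We allow complex $r$ with $|r-r_1|<1$ and complex $\lambda$ near $\lambda_0$, while $\al$ stays real. Define $\mathcal T(R,w)=(\wh R,\wh w)$ by
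\[
\wh w=\ov Q^{\,-1}\Big(-u\chi-R\int_\al^\infty u^3f_3\Big),\qquad
\wh R=r+\int_0^\al\big(Q_w(\cdot,\wh w)+uf_1\big).
\]
Here $\chi,f_1,f_3$ are evaluated along $w$ and $u=1/R$, and $\ov Q^{\,-1}$ is the local inverse with $\ov Q^{\,-1}(0)=w_*$.

For a small $\delta>0$ and all large $r_1$, the map $\mathcal T$ is holomorphic on the ball of radius $2\delta$ around $(\rho,w_*(\lambda_0))$. On this ball $\wh w=w_*+O(1/r_1)$, and therefore $\wh R=r+\kappa\al+O(1+\al/r_1)$. In other words,
\[
\big\|\mathcal T(R,w)-(r_1+\kappa\al,\,w_*)\big\|\leq C/r_1 .
\]
If $\lambda$ is close to $\lambda_0$, then $(r_1+\kappa\al,w_*)$ lies within $\delta/2$ of the center of the ball, for every $r_1$. So for large $r_1$, $\mathcal T$ maps the closed ball of radius $\delta$ into itself, and it is a contraction there by the Cauchy estimates. Its fixed point is holomorphic in $(r,\lambda)$ and real for real data.

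The fixed point satisfies the first equation in \eqref{system}, and also \eqref{energy}. Since $\ov Q_w+u\chi_w\neq0$, it satisfies the second equation in \eqref{system} as well. Thus it defines a separatrix. The estimate for $R(2\pi)$ follows from the formula for $\wh R$, and the bounds on the derivatives follow from the definition of the norm.
\end{proof}

\section{The splitting function.}\label{sec4}

The inequality $0<\xi\leq C/(\al-\al_0)$ shows that the interval of a separatrix has a finite left end point. If the separatrix crosses the waist, its {\em foot} is the crossing point. Otherwise its {\em foot} is its left end point, at which $p\geq0$ and $\tau=D/|D|$ by Lemma~\ref{ends}. We speak of a foot of the first or second kind respectively, and we write $\theta$ for the $\al$-coordinate of the foot.

Consider the family in Lemma~\ref{exist}, and follow each $\mu_*$-curve backwards from $\al=0$ by arc length. The foot is reached at the first zero of $p$ or of $\dot\al$. These zeros are simple, also when they occur together. Hence the time at which the foot is reached is locally the minimum of at most two analytic functions of $(r,\lambda)$. It follows that the foot, and the vector $\tau$ at the foot, are locally Lipschitz functions of $(r,\lambda)$, and that they are analytic near a foot of the first kind.

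\begin{lemma}\label{feet}
Every $\theta\in\R$ corresponds to the foot of exactly one separatrix. In the family of Lemma~\ref{exist}, $\theta$ is a strictly decreasing function of $r$.
\end{lemma}

\begin{proof}
Let $p_1>p_2$ be separatrices and suppose that $\theta_1\geq\theta_2$. The product $(p_1-p_2)(\eta_1-\eta_2)$ is negative and non-decreasing, so its limit as $\al\searrow\theta_1$ is negative. Thus $p_1>p_2\geq0$ and $\eta_1<\eta_2\leq|D|$ at $\theta_1$, which is impossible at the foot of $p_1$. Hence $\theta_1<\theta_2$.

If $p(\al)$ is the separatrix with a large parameter $r$, then $p(\al+2\pi)$ is the one with parameter $r'=R(2\pi)>r$, and $\theta(r')=\theta(r)-2\pi$. By continuity and periodicity, $\theta$ takes every real value.
\end{proof}

\begin{definition}
The {\em splitting function} $\Psi(\theta)$ is the value of $\ip{\tau}{P'}-\mu_*p$ at the foot with coordinate $\theta$. We let $\cZ\subset\cM$ be the set of parameters for which $\Psi\equiv0$.
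\end{definition}

The function $\Psi$ is continuous and $2\pi$-periodic. At a foot of the first or second kind we have, respectively,
\begin{equation}\label{kinds}
\Psi=\frac{|P'|^2}{|x'|}\,(1-p'),\qquad\qquad \Psi\leq-\frac{|P'|^2}{|D|} .
\end{equation}

\begin{proposition}\label{mean}
For every metric, $\int_0^{2\pi}\Psi\,d\theta=0$. If $(a,b,c)\notin\cZ$, then some separatrix crosses the waist with slope $p'\in(0,1)$, and another one crosses it with slope $p'\in(1,\infty)$.
\end{proposition}

\begin{proof}
Take $r<r'$ as in the last proof, and pull back the 1-form $\omega=\ip{\tau-\tau_*}{dx}$ to the family of separatrices with parameters in $[r,r']$. This form is closed, because the coefficient of $d\al\wedge dr$ in $d\omega$ is
\[
\ip{\tau'-\tau_*'}{D}\,\partial_rp-\ip{\partial_r\tau}{x'}=0 .
\]
Using arc length as a coordinate near the feet, apply Stokes' Theorem to the part of the family between the Lipschitz curve $F$ of feet and $\{\al=T\}$.

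The two extreme separatrices are translates of each other. So their contributions cancel, except for the integral of $\frac12|x'||\tau-\tau_*|^2=O(u)$ over $[T,T+2\pi]$. The side $\{\al=T\}$ contributes $\int\xi\,dR$. There $\xi=O(1/T)$, and $R$ varies monotonically over an interval of length $R(T+2\pi)-R(T)=O(1)$. Letting $T\to\infty$, we get $\int_F\omega=0$.

At almost every point of $F$, either $p=0$ and $dp=0$, or $\tau=D/|D|$. In both cases
\[
\ip{\tau}{dx}=d\big(p|D|\big)+\ip{\tau}{P'}\,d\theta .
\]
On the other hand, \eqref{EL} gives
\begin{equation}\label{starform}
\ip{\tau_*}{dx}=d(p\,\eta_*)+\big(\ip{\tau_*}{P'}+\mu_*p\big)\,d\al .
\end{equation}
The exact terms integrate to zero over $F$ by periodicity. Together with \eqref{odd}, this proves that $\Psi$ has zero mean.

If $\Psi\not\equiv0$, it therefore takes positive values, and also negative values arbitrarily close to zero. Now use \eqref{kinds} and Lemma~\ref{global}.
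\end{proof}

\begin{lemma}\label{analytic}
The set $\cZ$ is closed. Either $\cZ=\cM$, or $\cZ$ has measure zero.
\end{lemma}

\begin{proof}
Given $\lambda_0$, take $\cU$ as in Lemma~\ref{exist}, and a compact interval $I$ of values of $r$ whose feet cover a full period for every $\lambda\in\cU$. Let $\psi(r,\lambda)$ be the value of $\Psi$ at the corresponding foot. Then $\lambda\in\cU$ lies in $\cZ$ if and only if $\psi(\cdot,\lambda)=0$ on $I$. As $\psi$ is continuous, $\cZ$ is closed.

If $\lambda_0\in\cZ$, then all its feet are of the first kind by \eqref{kinds}, so $\psi$ is analytic near $I\times\{\lambda_0\}$. Thus a small ball around $\lambda_0$ either lies in $\cZ$ or meets it in a null set. In particular the interior of $\cZ$ is closed, and the lemma follows because $\cM$ is connected.
\end{proof}

\section{Metrics close to those with a four-dimensional isometry group.}\label{sec5}

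\begin{proposition}\label{melnikov}
The set $\cZ$ coincides with $\{a=b\}$ in a neighborhood of this plane. In particular, $\cZ$ has measure zero.
\end{proposition}

\begin{proof}
Multiplying $(a,b,c)$ by a positive constant does not change the separatrices. So we may assume that $a^2=1+\ve$ and $b^2=1-\ve$. Let $\zeta=e^{i\al}(1-ip)$, so that $x=(a\,\mathrm{Re}\,\zeta,\ b\,\mathrm{Im}\,\zeta,\ cp)$ and
\[
|x'|^2=|\zeta'|^2+\ve\,\mathrm{Re}(\zeta'^2)+c^2p'^2,\qquad \zeta'=e^{i\al}\big(p+i(1-p')\big).
\]
Along a separatrix, consider
\[
\Pi=|x'|-\mu_*p-p'\eta=\ip{\tau}{P'+pP}-\mu_*p .
\]
It equals $\Psi$ at a foot of the first kind. Its derivative is the partial derivative of the Lagrangian $|x'|-\mu_*p$ with respect to $\al$, that is,
\begin{equation}\label{Piprime}
\Pi'=-\ve\,\frac{\mathrm{Im}(\zeta'^2)}{|x'|} .
\end{equation}
Writing $|x'|=\ip{\tau_*}{x'}+\frac12|x'||\tau-\tau_*|^2$ and using \eqref{starform}, we also find that for large $\al$,
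\begin{equation}\label{Piinfty}
\Pi=R\,p_*\eta_*'+\ip{\tau_*}{P'}-w\,\frac{p_*'}{p_*}+uf_4 .
\end{equation}

\medskip
{\bf Step 1:} {\it The separatrices for $\ve=0$.}

In this case $p_*=1$, $\mu_*=1$, $\tau_*=P$ and $\eta_*=0$. So the first three terms in \eqref{Piinfty} vanish, and \eqref{Piprime} gives $\Pi\equiv0$. Since $\ip{D}{P}=0$, we would have $\Pi<0$ at a foot of the second kind. Hence all feet are of the first kind and $\Psi\equiv0$. This shows that $\{a=b\}\subset\cZ$.

Put $t=\al-\arctan p$ and $m=\sqrt{c^2+(1+c^2)p^2}$. The metric of $S$ is
\[
ds^2=(1+p^2)\,dt^2+\frac{m^2}{1+p^2}\,dp^2,
\]
and $\Pi=0$ means that $(1+p^2)\,dt=p\,ds$. Therefore $ds=m\,dp$, and $dt=m^2dm/(1+m^2)$. Thus, beyond its foot the separatrix is given by
\begin{equation}\label{explicit}
t=\phi+m-\arctan m,\qquad \zeta=\frac{e^{i(\phi+m)}(1-im)}{\sqrt{1+c^2}},\qquad m\geq c,
\end{equation}
where $\phi=\theta-c+\arctan c$. In particular,
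\begin{equation}\label{integrand}
\frac{\zeta'^2}{|x'|}\,d\al=\frac{e^{2i\phi}}{\sqrt{1+c^2}}\;e^{2im}\sqrt{m^2-c^2}\,dm .
\end{equation}
It also follows from \eqref{explicit} that at $\al=T\to\infty$, for some constant $C_1$,
\begin{equation}\label{expand}
m=T-\phi+\frac{C_1}{T}+O(T^{-2}),\qquad R=p=\frac{T-\phi}{\sqrt{1+c^2}}+o(1).
\end{equation}

\medskip
{\bf Step 2:} {\it The derivative of the splitting function.}

Fix $c$ and a large $r$. Let $\psi(\ve)$ be the value of $\Psi$ at the foot of the separatrix with $R(0)=r$, and let $\partial_\ve$ denote the derivative at $\ve=0$. By \eqref{Piprime}, for every large $T$,
\begin{equation}\label{deriv}
\partial_\ve\psi=\partial_\ve\Pi(T)+\mathrm{Im}\int_\theta^T\frac{\zeta'^2}{|x'|}\,d\al,
\end{equation}
where the integral is taken along \eqref{explicit}.

Call a function of $T$ {\em oscillatory} if it has the form $Tg_1(T)+g_0(T)+o(1)$, where $g_0,g_1$ are continuous $2\pi$-periodic functions with zero mean. The only oscillatory constant is zero. By \eqref{Piinfty} and the bounds in Lemma~\ref{exist},
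\[
\partial_\ve\Pi(T)=R\,(\partial_\ve\eta_*)'+\partial_\ve\ip{\tau_*}{P'}-w\,(\partial_\ve p_*)'+O(1/T).
\]
This is oscillatory, by \eqref{expand}, \eqref{odd} and the fact that $w\to w_*$.

For $m\geq c$ define
\[
W(m)=\int_m^{m+i\infty}e^{2iz}\sqrt{z^2-c^2}\,dz,
\]
with the branch of the root on the first quadrant that is positive on $(c,\infty)$. By Cauchy's Theorem, the integral of $e^{2iz}\sqrt{z^2-c^2}$ over $[c,m]$ is $W(c)-W(m)$. Moreover $W(m)=e^{2im}\big(\frac{im}{2}-\frac14\big)+o(1)$, which is an oscillatory function of $T$ by \eqref{expand}. Hence \eqref{integrand} and \eqref{deriv} imply
\[
\partial_\ve\psi=\frac{\mathrm{Im}\big(e^{2i\phi}W(c)\big)}{\sqrt{1+c^2}},\qquad
W(c)=ie^{2ic}\int_0^\infty e^{-2y}\sqrt{2icy-y^2}\,dy .
\]
The last square root has positive imaginary part for all $y>0$, so $W(c)\neq0$.

By Lemma~\ref{feet} and its proof, $\phi$ takes every value modulo $2\pi$ as $r$ varies. Given $c_0>0$, we can thus choose $r$ so that $\partial_\ve\psi\neq0$ for $c=c_0$. The function $\psi$ is analytic in $(\ve,c)$ near $(0,c_0)$ and vanishes for $\ve=0$, so it has no other zeros near this point. This proves the first statement, and the second one follows from Lemma~\ref{analytic}.
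\end{proof}

\section{The proof of Theorem~\ref{main}.}\label{sec6}

By Lemma~\ref{analytic} and Proposition~\ref{melnikov}, the set $\cZ$ has the properties stated in the theorem. Fix $(a,b,c)\notin\cZ$. We use the coordinates $(t,p)$ on $S$, where $t=\al-\arctan p$. Then $d\al\,dp=dt\,dp$ and
\[
x=\big(a\sqrt{1+p^2}\cos t,\ b\sqrt{1+p^2}\sin t,\ cp\big).
\]
So the maps $t\mapsto t+2\pi$, $t\mapsto-t$ and $p\mapsto-p$ preserve $J_\mu$. Inner and outer barriers for $J_\mu$ are defined in the Appendix. We build them from the following pieces.

Let $f$ be a solution of \eqref{EL} with some parameter $\mu'>0$, such that $f(\theta)=0<f'(\theta)$ and $f>0$ on a bounded interval $(\theta,\theta')$. The associated {\em cell} is the union of
\[
\{\theta\leq\al\leq\theta',\ 0\leq p\leq f(\al)\}
\]
and its image under $(t,p)\mapsto(t,-p)$. A cell is compact and connected, lies in $\{\theta-\frac\pi2\leq t\leq\theta'\}$, and meets the waist in the segment from its {\em tip} $\theta$ to its {\em tail} $\theta'$. The open segment lies in its interior. Its boundary consists of two $\mu'$-curves issuing from the tip, and two geodesic segments, possibly trivial, which end at the tail and lie in $\{t\geq\theta'-\frac\pi2\}$.

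\begin{itemize}
\item A cell is {\em outer} if $\mu'>\mu_*$ and $f'(\theta)<1$. Its interior angle at the tip is less than $\pi$, because $\ip{x'}{P'}=|P'|^2(1-f')$ there.
\item A cell is {\em inner} if $\mu'<\mu_*$, $f'(\theta)>1$, and $\theta'$ is either a zero of $f$ or the right end point of its interval. Its interior angle at the tip is greater than $\pi$. By Lemma~\ref{ends}, its boundary is $C^1$ away from the tip and the tail.
\end{itemize}
Near its tip, an outer cell is the intersection of two domains bounded by $\mu'$-curves, and an inner cell is the union of two such domains. Hence for all $\mu$ close to $\mu_*$, an inner cell is an inner barrier away from its tail, and an outer cell is an outer barrier away from its two geodesic segments.

\begin{assertion}\label{cells}
Let $K'\subset S$ be compact.
\begin{enumerate}[(1)]
\item Some inner cell contains $K'$ in its interior.
\item There exists $\theta<0$ such that for every large $\theta'$, some outer cell with tip $\theta$ and tail $\theta'$ contains $K'$ in its interior.
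\item For all $\mu$ close to $\mu_*$, the set $K'$ lies in the interior of a fixed compact connected inner barrier, and in the interior of a fixed compact outer barrier.
\end{enumerate}
\end{assertion}

\begin{proof}
Take the two separatrices in Proposition~\ref{mean}. They are positive beyond their feet and tend to $+\infty$. After a translation far to the left, each of them has a foot $\theta<0$ and satisfies
\[
t+\arctan|p|>\theta,\qquad |p|<f(t+\arctan|p|)\qquad\text{for all }(t,p)\in K' .
\]
These inequalities, and the positivity of $f$ on a given interval $(\theta,\theta']$, persist under small changes of the parameter $\mu_*$ and of the slope at $\theta$.

For (2), take the separatrix with slope less than $1$ and increase the parameter slightly. For (1), take the other separatrix and decrease its slope slightly, keeping it greater than $1$. By Lemma~\ref{order}, the new solution has a finite right end point. This corresponds to a simple zero of $\dot\al$, so the end point stays finite when we then decrease the parameter slightly. We stop the resulting solution at its next zero or at its end point, whichever comes first.

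For (3), use (1) to choose an inner cell around $K'$ with $\theta'-\theta>2\pi$, and pick $n\in\Z$ with $\theta+\theta'<2\pi n<2\theta'$. The cell and its image under $t\mapsto2\pi n-t$ contain each other's tails in their interiors, so their union is an inner barrier. Next, enlarge $K'$ so that it is invariant under $t\mapsto-t$, and choose an outer cell as in (2) with $\theta'>\pi-\theta$. The cell and its image under $t\mapsto-t$ miss each other's geodesic segments, so their intersection is an outer barrier.
\end{proof}

\subsection{Stable annuli.}

Let $B_-$ be a compact connected inner barrier whose interior contains the projection of $K$ and the segment $[-3\pi,0]$ of the waist. Let $B_+\supset B_-$ be a compact outer barrier. For $\mu$ close to $\mu_*$, minimize $J_\mu$ among the sets of finite perimeter $E$ with $B_-\subset E\subset B_+$. By Lemma~\ref{obstacle}, a minimizer is a smooth compact domain bounded by stable $\mu$-curves. Let $\gamma$ be the outer boundary of its component containing $B_-$.

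By Lemmas~\ref{reduction} and~\ref{periodic}, $\Sigma_\gamma$ is a stable, properly embedded annulus whose mean curvature $H=\mu/(2abc)$ can be any number close to $H(X)$. It bounds a mean convex solid cylinder containing $K$. This proves item~(1) of Theorem~\ref{main}.

\subsection{Non-proper planes.}

Keep $B_-$ as above, and make the following choices in order.
\begin{itemize}
\item Let $\theta_1$ be the tip given by item~(2) of Assertion~\ref{cells} for $K'=B_-$.
\item Let $Y$ be an inner cell with tail in $[-3\pi,-\pi]$ and tip $\theta_2<\theta_1$. It is obtained by translating a long inner cell.
\item Let $B_+$ be a compact outer barrier containing $B_-\cup Y$.
\item Let $U\supset B_-$ be an outer cell with tip $\theta_1$, and with tail $\theta'$ so large that $B_+\subset\{t<\theta'-\frac\pi2\}$.
\end{itemize}
For all $\mu$ close to $\mu_*$, the sets $B_-$ and $B_-\cup Y$ are inner barriers, and $B_+\cap U$ and $B_+$ are outer barriers. The two sets in each pair agree near the ray $\{p=0,\ t\geq0\}$. Fix such a $\mu$.

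Let $\wh S$ be the universal cover of $S-\{(0,0)\}$. The lifts of that ray cut $\wh S$ into sheets $S_j$, $j\in\Z$. Let $\sigma$ be the deck transformation with $\sigma(S_j)=S_{j-1}$. Define barriers $\wh B_-\subset\wh B_+$ in $\wh S$ by
\[
(\wh B_-,\wh B_+)=
\begin{cases}
(B_-,\ B_+\cap U)&\text{on $S_j$ for } j\leq0,\\
(B_-\cup Y,\ B_+)&\text{on $S_j$ for } j>0 .
\end{cases}
\]
Note that $\wh B_\pm\subset\sigma(\wh B_\pm)$.

\begin{assertion}
There is a smooth closed domain $E$ bounded by stable $\mu$-curves, with $\wh B_-\subset E\subset\wh B_+$, $\partial E\cap\wh B_-=\emptyset$ and $E\subset\sigma(E)$.
\end{assertion}

\begin{proof}
Let $G_n$ be the union of $\wh B_-$ and the part of $\wh B_+$ on the sheets with $|j|\leq n$. Then $G_n-\wh B_-$ is relatively compact, and we compute $J_\mu$ in a large relatively compact open set. Among the minimizers of $J_\mu$ between $\wh B_-$ and $G_n$, let $E_n$ be one of least measure.

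Let $E'$ be either $E_{n+1}$ or $\sigma(E_{n+1})$. It minimizes $J_\mu$ between two obstacles which contain $\wh B_-$ and $G_n$ respectively. So $E_n\cap E'$ competes with $E_n$, and $E_n\cup E'$ competes with $E'$. Since
\[
J_\mu(E_n\cap E')+J_\mu(E_n\cup E')\leq J_\mu(E_n)+J_\mu(E'),
\]
the set $E_n\cap E'$ is a minimizer. Hence $E_n\subset E'$ up to a null set.

Thus the $E_n$ increase to a set $E$ with $E\subset\sigma(E)$. As a limit of minimizers, $E$ minimizes $J_\mu$ under compactly supported changes that stay between $\wh B_-$ and $\wh B_+$. Now apply Lemma~\ref{obstacle}.
\end{proof}

The components of $\partial E$ form a locally finite family of properly embedded curves in the plane $\wh S$, lying over a compact subset of $S-\{(0,0)\}$. The preimage of a small punctured disk around the origin lies in $E$, and the preimage of the exterior of a large disk misses $E$. Counting intersections modulo two with a transverse arc, we see that some component $\wh\gamma$ of $\partial E$ separates these two connected sets, and that only finitely many components do so. We claim that $\wh\gamma$ projects homeomorphically onto its image $\gamma\subset S$.

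The curve $\wh\gamma$ meets the lift to $S_j$ of the negative $t$-axis for every $j$, so it is not compact. The points of intersection satisfy $t\geq\theta_1$ if $j\leq0$, and $t<\theta_2$ if $j>0$. Hence the curves $\sigma^j(\wh\gamma)$ are all distinct. Since the domains $\sigma^j(E)$ are nested, two of their boundary curves that meet are tangent with the same inner normal, and so they coincide by uniqueness for the ODE. Therefore the $\sigma^j(\wh\gamma)$ are pairwise disjoint.

Suppose that a point of $\wh\gamma$ is a limit of points of $\sigma^{j_n}(\wh\gamma)$, with $j_n\to+\infty$ or $j_n\to-\infty$. By nestedness it lies on $\partial\sigma^j(E)$ for every $j$ of that sign. Then all the corresponding curves $\sigma^{-j}(\wh\gamma)$ are separating components of $\partial E$, which contradicts finiteness. This proves the claim.

We have found an embedded, non-closed, complete stable $\mu$-curve $\gamma$ in the compact set $B_+$. So $\Sigma_\gamma$ is a complete, stable, embedded $H$-plane with $H=\mu/(2abc)$. The norm of its second fundamental form is a continuous function of the position and unit tangent of $\gamma$, hence bounded. A section of $X\to S$ maps $\gamma$ to a divergent curve of $\Sigma_\gamma$ that stays in a compact subset of $X$. Thus $\Sigma_\gamma$ is not proper, which proves item~(2) of Theorem~\ref{main}.

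\medskip
It remains to compare with Conjecture~\ref{conj}. The annuli with $H>H(X)$ contradict its item~(1). As $a\neq b$, every non-zero Killing field of $X$ is right invariant and generates a free action of $\R$. So an entire Killing graph $\Sigma$ gives a diffeomorphism $\Sigma\times\R\to X$, and $\Sigma$ is simply connected. Hence the annuli with $H=H(X)$ contradict item~(2). The planes have finite topology, and they have positive injectivity radius because their second fundamental form is bounded. Those with $H\geq H(X)$ contradict item~(3). \qed

\begin{remark}
The condition $a\neq b$ cannot be dropped from this construction. If $a=b$, then all translations in $t$ preserve $J_\mu$. They induce a sign-changing Jacobi function on every closed $\mu$-curve in $S$, so no such curve is stable.
\end{remark}

\section{Appendix: Minimizing between barriers.}

Here we work in $S$, or in a covering of an open subset of $S$, with a fixed $\mu>0$. See~\cite{mag} for the basic properties of sets of finite perimeter.

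\begin{definition}
A closed set $B$ is an {\em inner barrier} if, near each $z\in\partial B$, it is a finite union of closed domains, each bounded by a $C^1$, piecewise smooth arc through $z$ whose weighted curvature (including its one-sided values) is less than $\mu$. It is an {\em outer barrier} if, near each $z\in\partial B$, it is a finite intersection of closed domains, each bounded by a smooth arc through $z$ with weighted curvature greater than $\mu$.
\end{definition}

\begin{lemma}\label{obstacle}
Let $B_-\subset B_+$ be an inner and an outer barrier. Suppose that a set $E$ of locally finite perimeter lies between $B_-$ and $B_+$, and minimizes $J_\mu$ under compactly supported changes that stay between them. Then, up to a null set, $E$ is a smooth closed domain, $\partial E$ misses $B_-\cup\partial B_+$, and each component of $\partial E$ is a stable $\mu$-curve.
\end{lemma}

\begin{proof}
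Fix a point $z$ and a small neighborhood $O$ of $z$. Let $F$ be a set of locally finite perimeter that agrees with $E$ outside a compact subset of $O$.

Suppose that $z\in\partial B_-$, and let $\Omega$ be one of the domains that describe $B_-$ near $z$. The signed distance $d$ to $\partial\Omega$, taken negative in $\Omega$, is $C^{1,1}$ in $O$. If $O$ is small, the curvature condition gives $\Delta d\;dA\leq\mu\,d\al\,dp$ in $O$, where $dA$ is the Riemannian area element. The Divergence Theorem for the unit field $\nabla d$ on $\Omega-F$ shows that, in $O$,
\[
\mathrm{Length}\big(\partial(F\cup\Omega)\big)-\mathrm{Length}(\partial F)\leq\int_{\Omega-F}\Delta d\;dA\leq\mu\int_{\Omega-F}d\al\,dp .
\]
That is, $J_\mu(F\cup\Omega)\leq J_\mu(F)$. Repeating this for each domain, we get $J_\mu(F\cup B_-)\leq J_\mu(F)$. If $z\in\partial B_+$, the same argument applied to complements shows that intersecting with $B_+$ does not increase $J_\mu$. Therefore, for every $z\in B_+$ outside the interior of $B_-$,
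\[
J_\mu(E)\leq J_\mu\big((F\cup B_-)\cap B_+\big)\leq J_\mu(F).
\]
So near each of its boundary points, $E$ minimizes $J_\mu$ without constraints. By the regularity theory for minimizing boundaries (see e.g.~\cite{mag,mor}), $\partial E$ is a smooth embedded curve of weighted curvature $\mu$.

If $\partial E$ touched $B_-$ or $\partial B_+$, then comparison of curvatures at the point of contact would contradict the strict inequalities in the definition of a barrier. Hence all small compactly supported variations of $\partial E$ are admissible, and its components are stable.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ban} V. Bangert, Mather sets for twist maps and geodesics on tori, {\em Dynamics Reported} 1 (1988), 1--56.

\bibitem{cl} L. A. Caffarelli and R. de la Llave, Planelike minimizers in periodic media, {\em Comm. Pure Appl. Math.} 54 (2001), 1403--1441.

\bibitem{cm} T. H. Colding and W. P. Minicozzi II, The Calabi-Yau conjectures for embedded surfaces, {\em Ann. of Math.} 167 (2008), 211--243.

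\bibitem{cmt1} B. Coskunuzer, W. H. Meeks III and G. Tinaglia, Non-properly embedded $H$-planes in $\HH^3$, {\em J. Differential Geom.} 105 (2017), 405--425.

\bibitem{cmt2} B. Coskunuzer, W. H. Meeks III and G. Tinaglia, Non-properly embedded $H$-planes in $\HH^2\times\R$, {\em Math. Ann.} 370 (2018), 1491--1512.

\bibitem{fcs} D. Fischer-Colbrie and R. Schoen, The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, {\em Comm. Pure Appl. Math.} 33 (1980), 199--211.

\bibitem{hl} W.-Y. Hsiang and H. B. Lawson, Minimal submanifolds of low cohomogeneity, {\em J. Differential Geom.} 5 (1971), 1--38.

\bibitem{mag} F. Maggi, {\em Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{man} J. M. Manzano, Total curvature and area growth of entire minimal graphs in Heisenberg space, arXiv:2611.31046.

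\bibitem{mpr} J. M. Manzano, J. P\'erez and M. M. Rodr\'\i guez, Parabolic stable surfaces with constant mean curvature, {\em Calc. Var. Partial Differential Equations} 42 (2011), 137--152.

\bibitem{mcg} R. McGehee, A stable manifold theorem for degenerate fixed points with applications to celestial mechanics, {\em J. Differential Equations} 14 (1973), 70--88.

\bibitem{mmpr} W. H. Meeks III, P. Mira, J. P\'erez and A. Ros, Isoperimetric domains of large volume in homogeneous three-manifolds, {\em Adv. Math.} 264 (2014), 546--592; arXiv:1303.4222.

\bibitem{mp} W. H. Meeks III and J. P\'erez, Constant mean curvature surfaces in metric Lie groups, {\em Contemp. Math.} 570 (2012), 25--110.

\bibitem{mpt} W. H. Meeks III, J. P\'erez and G. Tinaglia, Constant mean curvature surfaces, {\em Surveys in Differential Geometry} 21 (2016), 179--287; arXiv:1605.02512.

\bibitem{mr} W. H. Meeks III and H. Rosenberg, The minimal lamination closure theorem, {\em Duke Math. J.} 133 (2006), 467--497.

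\bibitem{mt} W. H. Meeks III and G. Tinaglia, The geometry of constant mean curvature surfaces in $\R^3$, arXiv:1609.08032.

\bibitem{mel} V. K. Melnikov, On the stability of the center for time-periodic perturbations, {\em Trans. Moscow Math. Soc.} 12 (1963), 1--57.

\bibitem{mil} J. Milnor, Curvatures of left invariant metrics on Lie groups, {\em Adv. Math.} 21 (1976), 293--329.

\bibitem{mor} F. Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, {\em Trans. Amer. Math. Soc.} 355 (2003), 5041--5052.

\bibitem{nr} B. Nelli and H. Rosenberg, Global properties of constant mean curvature surfaces in $\HH^2\times\R$, {\em Pacific J. Math.} 226 (2006), 137--152.

\bibitem{ro} H. Rosenberg, Constant mean curvature surfaces in homogeneously regular 3-manifolds, {\em Bull. Austral. Math. Soc.} 74 (2006), 227--238.

\bibitem{sil} A. M. da Silveira, Stability of complete noncompact surfaces with constant mean curvature, {\em Math. Ann.} 277 (1987), 629--638.

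\bibitem{w1} Z. Wang, Finite index constant mean curvature hypersurfaces in space forms of dimension at most seven, arXiv:2609.19120.

\bibitem{w2} Z. Wang, Strongly stable CMC-one hypersurfaces in every hyperbolic space of dimension at least four, arXiv:2609.22059.

\end{thebibliography}
\end{document}
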